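\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\ver}{\mathrm{v}}

\begin{document}

\title{Massey products and Heisenberg ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed simply connected manifold of dimension $2k+1$ which is formal, Sasakian, or of dimension at most seven. We prove that the Heisenberg group of the same dimension admits a Lipschitz map to $M$ of nonzero asymptotic degree if and only if the real minimal model of $M$ maps with nonzero degree to the algebra of left-invariant forms. For $k\ge 3$, an embedding of cohomology rings is not enough, even when $M$ is formal. Both results come from a compactness theorem for homomorphisms of weighted DG algebras. They answer the Heisenberg counterpart of a question of Manin and Young.
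\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented Riemannian $n$-manifold, and let $G$ be a simply connected nilpotent Lie group of dimension $n$ with a left-invariant metric and Lie algebra $\g$. Following \cite{MY}, we call a Lipschitz map $f:G\to M$ a \emph{wrapping map} if
\begin{equation}\label{wrap}
\limsup_{R\to\infty}\ \frac{1}{|B_R|}\,\Big|\int_{B_R} f^*\vol_M\Big|\ >\ 0 ,
\end{equation}
where $B_R$ is the ball of radius $R$ about the identity. (The absolute value allows either orientation of $M$.) The manifolds wrapped by $\R^n$ are those that Gromov called \emph{elliptic} \cite[2.41]{Gr}. The basic problem is to describe, in terms of homotopy theory, the manifolds wrapped by a given group $G$.

One obstruction is known for every $G$. A wrapping map gives rise to an embedding of graded algebras
\begin{equation}\label{ring}
H^*(M;\R)\ \hookrightarrow\ H^*(\g) ,
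\end{equation}
see \cite{AY} and \cite[Sect.~2.1]{MY}. If $G=\R^n$ and $M$ is formal and simply connected, this is the only obstruction, by the work of Berdnikov, Guth and Manin \cite{BM,BGM}. Manin and Young \cite{MY} recently found that \eqref{ring} need not respect Massey products. They ask, for $G=\R^n$, whether a simply connected manifold can admit an embedding \eqref{ring} without being wrapped \cite[Question~1.2]{MY}. They also ask where rigid behaviour of such maps gives way to flexible behaviour. For simply connected targets we know of no earlier obstruction beyond \eqref{ring}, and of no classification with a non-abelian source.

In this paper $G$ is the Heisenberg group $\Heis^{2k+1}$. We write $\C$ for its DG algebra of left-invariant forms. Our main result is the following classification.

\begin{theorem}\label{main}
Let $M$ be a closed simply connected manifold of dimension $2k+1$, with real minimal model $\M$. Suppose that $M$ is formal, or Sasakian, or of dimension at most $7$. Then the following are equivalent:
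\begin{enumerate}
\item[(a)] there is a wrapping map $\Heis^{2k+1}\to M$;
\item[(b)] there is a homomorphism of DG algebras $\M\to\C$ which is nonzero on $H^{2k+1}$.
\end{enumerate}
\end{theorem}

For formal $M$, condition (b) can be stated in terms of the cohomology ring alone (Corollary~\ref{explicit}). It is in general stronger than \eqref{ring}, and we can say in which dimensions the two differ.

\begin{theorem}\label{example}
If $k\le 2$, a closed simply connected $(2k+1)$-manifold is wrapped by $\Heis^{2k+1}$ if and only if it admits an embedding \eqref{ring}. If $k\ge3$, there are closed simply connected $(2k+1)$-manifolds $M$ and $M'$ with isomorphic cohomology rings, both admitting an embedding \eqref{ring}, such that $M'$ is wrapped by $\Heis^{2k+1}$ and $M$ is not. The manifold $M$ is formal, and for $k=3$ it can be taken to be the connected sum of $14$ copies of $S^2\times S^5$.
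\end{theorem}

The implication (b)$\Rightarrow$(a) holds for all simply connected $M$ and follows from Manin's shadowing principle \cite{Ma}. The new part is the converse. We derive it from a general statement in which the manifold does not appear. The dilations of $\Heis^{2k+1}$ put a weight grading on $\C$. We consider minimal DG algebras with a similar grading, and call the difference between weight and degree the \emph{excess}. Such an algebra is \emph{admissible} if its generators have nonnegative excess, those of excess zero have degree at most $k$, and all elements of excess zero and degree greater than $k$ are exact.

\begin{theorem}\label{general}
Let $\A$ be an admissible weighted algebra, and let $\varphi$ be a DG algebra homomorphism from $\A$ to the smooth bounded forms on $\Heis^{2k+1}$. Let $\mu\in\A$ be a cocycle of degree $2k+1$ and excess one such that $\varphi(\mu)$ has nonzero mean, in the sense of \eqref{wrap}. Then there is a weight-preserving DG algebra homomorphism $\psi:\A\to\C$ with $\psi(\mu)\ne0$.
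\end{theorem}

Let us indicate how this is proved. As in the Euclidean arguments of \cite{BGM} and \cite[Sect.~2.2]{MY}, we rescale $\varphi$ on large balls. Weak limits of the rescaled maps need not be multiplicative. We therefore deform them, by an explicit homotopy, into maps that are constant on the generators of excess zero. The homotopy is built from primitives supplied by the Poincar\'e inequality of Baldi, Franchi and Pansu \cite{BFP} for Rumin's complex \cite{Ru}. The correction terms that matter involve at most two of these primitives, and we show that they tend to zero. What remains is a finite system of linear equations which is solvable approximately, and hence exactly. The vanishing of the corrections is a form of compensated compactness for triple Massey products. For ordinary products in Rumin's complex, compensated compactness is due to Baldi, Franchi, Tchou and Tesi \cite{BFTT}.

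We should also say what is left open. Our results do not bear on the original Euclidean question of Manin and Young. They also do not classify all simply connected manifolds wrapped by $\Heis^{2k+1}$ when $k\ge4$. Some hypothesis on $M$ is needed in Theorem~\ref{main}: the main example of \cite{MY} leads to manifolds which satisfy (a) but not (b) (Proposition~\ref{sharp}).

The paper has three further sections. Section~\ref{sec2} treats weight decompositions and shows that the manifolds of Theorem~\ref{main} have admissible models. Section~\ref{sec3} collects the analysis on the Heisenberg group. In Section~\ref{sec4} we prove Theorem~\ref{general} and apply it to wrapping maps.

\section{Weight decompositions}\label{sec2}

All algebras are graded commutative and, unless stated otherwise, real. From now on $G=\Heis^{2k+1}$.

\subsection{The Heisenberg algebra}
Let $\Lambda$ be the exterior algebra on the closed left-invariant forms $e_1,e_1',\dots,e_k,e_k'$, and put
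\[
\omega_j=e_j\wedge e_j',\qquad \omega=\omega_1+\dots+\omega_k .
\]
Then $\C=\Lambda\oplus\theta\Lambda$, where $\theta$ is the contact form and $d\theta=\omega$. We call elements of $\Lambda$ \emph{horizontal} and elements of $\theta\Lambda$ \emph{vertical}. The map $\omega\wedge:\Lambda^p\to\Lambda^{p+2}$ is injective for $p\le k-1$ and surjective for $p\ge k-1$. Hence
\begin{equation}\label{coh}
H^p(\g)=
\begin{cases}
\Lambda^p/\omega\Lambda^{p-2}, & p\le k,\\
\theta\cdot\ker(\omega\wedge:\Lambda^{p-1}\to\Lambda^{p+1}), & p>k .
\end{cases}
\end{equation}
In particular, a nonzero vertical form is never exact. We call a cohomology class \emph{low} if its degree is at most $k$. By \eqref{coh}, the ring $H^*(\g)$ has the following property:
\begin{equation}\label{low}
\text{a product of two low classes is zero if its degree exceeds } k .
\end{equation}
Give $e_j,e_j'$ weight one and $\theta$ weight two. Then $H^p(\g)$ lies in the single weight
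\[
w(p)=p\quad (p\le k),\qquad w(p)=p+1\quad(p>k).
\]

\subsection{Pure models}
A \emph{weighted algebra} is a minimal Sullivan algebra $\A$, with finitely many generators in each degree and none in degrees below two, which carries a second $\mathbb Z$-grading by weight. We require that the generators be homogeneous, that weights add under products, and that $d$ preserve weight. The \emph{excess} of a homogeneous element is its weight minus its degree, so $d$ lowers the excess by one. We write $\A_e$ for the part of excess $e$.

\begin{definition}
A closed simply connected $(2k+1)$-manifold is \emph{pure} if its real minimal model can be made into a weighted algebra in which $H^p$ has weight $w(p)$ for all $p$.
\end{definition}

\begin{lemma}\label{adm}
The weighted model $\M$ of a pure manifold is admissible. The fundamental cohomology class is represented by a cocycle $\mu$ of excess one.
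\end{lemma}

\begin{proof}
We show by induction on $p$ that a generator $v$ of degree $p$ has nonnegative excess. If $dv=0$, then $[v]\neq0$ by minimality, so $v$ has weight $w(p)\ge p$. If $dv\ne0$, then $dv$ is a polynomial in generators of lower degree, so its weight is at least $p+1$. The same dichotomy shows that a generator of excess zero has degree at most $k$.

An element of excess zero is closed, since $\M_{-1}=0$. If its degree $p$ exceeds $k$, then its weight differs from $w(p)$, so it is exact. The last assertion holds because $w(2k+1)=2k+2$.
\end{proof}

\begin{proposition}\label{pure}
Let $M$ be a closed simply connected $(2k+1)$-manifold. Then $M$ is pure in each of the following cases:
\begin{enumerate}
\item[(i)] $M$ is formal and $H^*(M)$ satisfies \eqref{low};
\item[(ii)] $M$ is Sasakian;
\item[(iii)] $k\le 3$ and $H^*(M)$ satisfies \eqref{low}.
\end{enumerate}
\end{proposition}

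\begin{proof}
The inductive construction of the minimal model of a DG algebra respects any additional grading. So in (i) and (ii) it is enough to find some model of $M$ with suitable weights.

(i) By \eqref{low}, giving $H^p(M)$ the weight $w(p)$ is compatible with products. Take $(H^*(M),0)$ as the model.

(ii) By \cite{Ti}, $M$ has the model $H_B\oplus yH_B$, where $H_B$ is the basic cohomology, $y$ has degree one, and $dy$ is the transverse K\"ahler class. This class satisfies the hard Lefschetz theorem on $H_B$ \cite{EK}. Give $H_B^p$ weight $p$ and $y$ weight two. The cohomology is then computed as in \eqref{coh}.

(iii) For $k\le2$ the manifold is formal \cite{Mi}, so let $k=3$. By Crowley and Nordstr\"om \cite{CN}, an automorphism of the rational cohomology ring of a closed simply connected $7$-manifold lifts to the minimal model if it preserves the Bianchi--Massey tensor. This tensor is a linear map to $H^7$ from a space of tensors of degree four in $H^2$. Multiplication by $2^{w(p)}$ on $H^p$ is a ring automorphism by \eqref{low}. It acts by $2^8$ on both the source and the target of the tensor, so it lifts to an automorphism of $\M$. Replace the lift by its semisimple part, and choose an invariant space of generators. The induction in the proof of Lemma~\ref{adm} shows that all eigenvalues are integral powers of $2$. The eigenspaces give the required weights.
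\end{proof}

\section{Bounded forms on the Heisenberg group}\label{sec3}

\subsection{Rescaling}
Every form on $G$ can be written uniquely as $\alpha=\alpha_\hor+\theta\wedge\alpha_\ver$, where $\alpha_\hor$ and $\alpha_\ver$ are functions with values in $\Lambda$. We say that $\alpha$ is \emph{bounded} if these functions are. Let $\nabla$ be the gradient along the horizontal left-invariant vector fields, and let $d_\hor$ be the corresponding part of $d$. Then
\begin{equation}\label{dh}
(d\alpha)_\hor=d_\hor\alpha_\hor+\omega\wedge\alpha_\ver .
\end{equation}
If $\alpha$ is closed and of degree at most $k$, we can solve \eqref{dh} for $\alpha_\ver$. Thus
\begin{equation}\label{vert}
\alpha_\ver=\ell(\nabla\alpha_\hor)
\end{equation}
for a constant linear map $\ell$ depending only on the degree.

Let $\delta_R$ be the dilation by $R$, and let $\tau$ be $\delta_R$ followed by a left translation. For a $p$-form $\alpha$ we have
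\begin{equation}\label{scale}
(\tau^*\alpha)_\hor=R^{p}\,\alpha_\hor\circ\tau,\qquad
(\tau^*\alpha)_\ver=R^{p+1}\,\alpha_\ver\circ\tau .
\end{equation}
A bounded form $J\,\vol_G$ of top degree has \emph{nonzero mean} if the averages of $J$ over $B_R$ do not tend to zero. By \cite{Pa}, the sets $\delta_{1/R}B_R$ converge in measure to the Carnot--Carath\'eodory unit ball. So if $J\circ\delta_R$ converges weak-$*$ to a constant, the averages converge to that constant. If the form has nonzero mean, then some weak-$*$ limit point of $J\circ\delta_R$ is nonzero.

If $J\,\vol_G=d\eta$ with $\eta$ bounded, then $R^{-2k-2}\delta_R^*\eta=O(1/R)$ by \eqref{scale}, and so $J\circ\delta_R\rightharpoonup0$. Adding such a form therefore does not affect the mean. It follows that in \eqref{wrap} we may replace $\vol_M$ by any cohomologous form. We may also replace $f$ by a smooth map with bounded derivative, obtained by mollification and joined to $f$ by a Lipschitz homotopy.

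\subsection{Primitives}
In degrees $p\le k$, Rumin's complex consists of the functions with values in $\Lambda^p/\omega\Lambda^{p-2}$. On degrees $p<k$ its differential $d_c$ is induced by $d_\hor$. If $\alpha$ is a closed form of degree $p\le k$, the class of $\alpha_\hor$ is $d_c$-closed \cite{Ru}.

We use the interior homotopy formula of \cite[Sect.~5]{BFP} in the following form. There are concentric balls $B'\subset B''$ such that, for $1\le p\le k$, each smooth $d_c$-closed Rumin $p$-form $\gamma$ on $B''$ has a smooth primitive $P\gamma$ on $B'$, which depends linearly on $\gamma$ and satisfies
\begin{equation}\label{poin}
\|P\gamma\|_{L^2(B')}+\|\nabla P\gamma\|_{L^2(B')}\le C\,\|\gamma\|_{L^2(B'')} .
\end{equation}
Fix a smaller concentric ball $B$, relatively compact in $B'$.

\begin{lemma}\label{balls}
Let $\alpha^1,\dots,\alpha^s$ be smooth bounded closed forms on $G$ of degrees $1\le p_j\le k$. Let $\nu$ be a bounded top-degree form with nonzero mean. Then there are maps $\tau_i$, each a dilation $\delta_{R_i}$ followed by a left translation, with $R_i\to\infty$ and with the following properties.
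\begin{enumerate}
\item[(i)] The forms $R_i^{-2k-2}\tau_i^*\nu$ converge weak-$*$ to $c\,\vol_G$ for a constant $c\neq0$.
\item[(ii)] There are $a^j\in\Lambda^{p_j}$ and smooth forms $\xi^j_i$ on $B$ such that
\[
R_i^{-p_j}\tau_i^*\alpha^j=a^j+d\xi^j_i .
\]
\item[(iii)] As $i\to\infty$, $(\xi^j_i)_\hor\to0$ in $L^2(B)$, while $\nabla(\xi^j_i)_\hor$ and $(\xi^j_i)_\ver$ stay bounded in $L^2(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=J\,\vol_G$ and consider the bounded function $F=(J,\alpha^1_\hor,\dots,\alpha^s_\hor)$. Along some sequence of radii, $F\circ\delta_R$ converges weak-$*$ to a function $F_\infty$ whose first component is not zero. Choose a Lebesgue point $g$ of $F_\infty$ at which this component is nonzero, and write $F_\infty(g)=(c,a^1,\dots,a^s)$. As $r\to0$, the functions $y\mapsto F_\infty(g\,\delta_ry)$ converge weak-$*$ to this constant. The weak-$*$ topology is metrizable on bounded sets, so a diagonal argument gives maps $\tau_i$ with $R_i\to\infty$ and $F\circ\tau_i\rightharpoonup F_\infty(g)$. This proves (i).

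Fix $j$, and put $X_i=R_i^{-p_j}\tau_i^*\alpha^j-a^j$. This form is closed, and $(X_i)_\hor$ is bounded and tends weakly to zero. Apply $P$ to the class of $(X_i)_\hor$, and lift the result to a $\Lambda$-valued function $\sigma_i$ by a fixed linear section. By \eqref{poin}, $\sigma_i$ tends weakly to zero in the horizontal Sobolev space $W^{1,2}(B')$. By the Rellich theorem for this space, $\sigma_i\to0$ in $L^2(B)$.

Since $P$ gives primitives, we can write $(X_i)_\hor-d_\hor\sigma_i=\omega\wedge\rho_i$, with $\rho_i$ bounded in $L^2(B)$. Put $\xi_i^j=\sigma_i+\theta\wedge\rho_i$. By \eqref{dh}, the closed form $X_i-d\xi^j_i$ has no horizontal part. Hence it vanishes, by \eqref{vert}.
\end{proof}

As a first application we recover the part of \eqref{ring} that we need.

\begin{corollary}\label{lowvanish}
If $M$ is wrapped by $G$, then $H^*(M)$ satisfies \eqref{low}.
\end{corollary}

\begin{proof}
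Suppose not. By Poincar\'e duality, the fundamental class is then a product of two or three low classes of positive degree. Pull back representatives by a smooth wrapping map to get forms $\alpha^1,\dots,\alpha^s$. Apply Lemma~\ref{balls} to these forms and their product $\nu$.

Put $Y^j=R_i^{-p_j}\tau_i^*\alpha^j$. The product $a^1\cdots a^s$ vanishes, being horizontal of degree $2k+1$. Therefore
\[
R_i^{-2k-2}\tau_i^*\nu
= d\sum_j\pm\, R_i^{-1}\,a^1\cdots a^{j-1}\,\xi^j_i\,Y^{j+1}\cdots Y^s .
\]
By \eqref{scale}, a product of the $Y^j$ has horizontal part $O(1)$ and vertical part $O(R_i)$. So the $j$-th summand is $O\big(|(\xi_i^j)_\hor|+R_i^{-1}|(\xi_i^j)_\ver|\big)$, and it tends to zero in $L^1(B)$. This contradicts Lemma~\ref{balls}(i).
\end{proof}

\subsection{Shadowing}
Let $Y$ be a closed simply connected Riemannian manifold with minimal model $m:\M\to\Omega^*(Y)$. We need the following case of the shadowing principle \cite[Theorem~4-1]{Ma}. Let $X$ be a finite simplicial complex with its standard metric. Let $\varphi:\M\to\Omega^*(X)$ be a null-homotopic homomorphism whose values on generators have norm at most $L$. Then there is a Lipschitz map $f:X\to Y$ with a homotopy from $f^*m$ to $\varphi$. The Lipschitz constant of $f$ and the norm of the homotopy are bounded in terms of $Y$, $m$, $L$ and $\dim X$ only.

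\begin{proposition}\label{shadow}
Let $\psi:\M\to\C$ be a DG algebra homomorphism and $\mu\in\M$ a cocycle. Then there is a Lipschitz map $f:G\to Y$ such that $f^*m(\mu)-\psi(\mu)=d\eta$ with $\eta$ bounded.
\end{proposition}

\begin{proof}
Lift a smooth triangulation of a compact quotient of $G$, and exhaust $G$ by finite subcomplexes $X_j$. The restriction of $\psi$ to $X_j$ is null-homotopic, because $G$ is contractible. Shadowing gives uniformly Lipschitz maps $f_j:X_j\to Y$. Integrating the homotopies gives uniformly bounded forms $\eta_j$ with $f_j^*m(\mu)-\psi(\mu)=d\eta_j$. Pass to a subsequence along which $f_j$ converges locally uniformly and $\eta_j$ converges weak-$*$. Pullbacks by uniformly Lipschitz maps are weakly continuous, so the identity holds in the limit.
\end{proof}

\section{Limits of weighted homomorphisms}\label{sec4}

\subsection{The main theorem}
Let $\A$, $\varphi$ and $\mu$ be as in Theorem~\ref{general}, and let $V_e$ be the span of the generators of excess $e$. Then $\A_0$ is freely generated by the finite-dimensional space $V_0$ and consists of cocycles. Moreover $\A_1=V_1\otimes\A_0$.

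Apply Lemma~\ref{balls} to $\nu=\varphi(\mu)$ and to the forms $\varphi(x)$, where $x$ runs through a homogeneous basis of $V_0$. For $z\in\A$ homogeneous of weight $w$, put
\[
\varphi_i(z)=R_i^{-w}\,\tau_i^*\varphi(z).
\]
Each $\varphi_i$ is a DG algebra homomorphism, since $d$ preserves weight. By \eqref{scale},
\begin{equation}\label{size}
\varphi_i(z)_\hor=O(R_i^{-e}),\qquad \varphi_i(z)_\ver=O(R_i^{1-e})\qquad\text{for } z\in\A_e .
\end{equation}
On $B$ we have $\varphi_i(x)=a(x)+d\xi_x$, where $a(x)\in\Lambda$ is independent of $i$. The forms $\xi_x$ depend on $i$ and satisfy Lemma~\ref{balls}(iii). Extend $a$ to an algebra homomorphism $\A_0\to\Lambda$. In what follows, all limits are taken on $B$ as $i\to\infty$, in the sense of distributions.

\begin{lemma}\label{errors}
Let $x,y$ be basis elements of $V_0$, let $z\in\A_0$ and let $u\in\A_1$. Then
\begin{enumerate}
\item[(i)] $\big(\xi_x\wedge\varphi_i(z)\big)_\hor\to0$;
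\item[(ii)] $\xi_x\wedge\varphi_i(u)\to0$;
\item[(iii)] $\xi_x\wedge\xi_y\wedge\varphi_i(z)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{size}, the form in (i) is $O(|(\xi_x)_\hor|)$, and the form in (ii) is $O\big(|(\xi_x)_\hor|+R_i^{-1}|(\xi_x)_\ver|\big)$. Both tend to zero in $L^1$.

For (iii), we may assume that $z$ is homogeneous. Suppose first that $\deg z\le k$. The form in question is $\pm\theta\wedge(\xi_x)_\hor\wedge(\xi_y)_\hor\wedge\varphi_i(z)_\ver$ plus terms of size
\[
O\big(|(\xi_x)_\hor|\,|(\xi_y)_\hor|+|(\xi_x)_\ver|\,|(\xi_y)_\hor|+|(\xi_x)_\hor|\,|(\xi_y)_\ver|\big).
\]
These terms tend to zero in $L^1$ by the Cauchy--Schwarz inequality. In the remaining term, \eqref{vert} expresses $\varphi_i(z)_\ver$ through horizontal derivatives of the uniformly bounded function $\varphi_i(z)_\hor$. Pair this term with a test function and integrate by parts. The result is at most a constant times
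\[
\|\nabla(\xi_x)_\hor\|_2\,\|(\xi_y)_\hor\|_2+\|(\xi_x)_\hor\|_2\,\|\nabla(\xi_y)_\hor\|_2+\|(\xi_x)_\hor\|_2\,\|(\xi_y)_\hor\|_2 ,
\]
which tends to zero.

Now suppose that $\deg z>k$. By admissibility, $z=du$ for some $u\in\A_1$. Then
\[
\xi_x\,\xi_y\,\varphi_i(z)=\pm\, d\big(\xi_x\,\xi_y\,\varphi_i(u)\big)
\pm\big(\varphi_i(x)-a(x)\big)\xi_y\,\varphi_i(u)
\pm\xi_x\big(\varphi_i(y)-a(y)\big)\varphi_i(u).
\]
The form $\xi_x\xi_y\varphi_i(u)$ tends to zero in $L^1$, by \eqref{size} and the Cauchy--Schwarz inequality. The other terms tend to zero by (ii), applied to $u$, $xu$ and $yu$.
\end{proof}

We now deform $\varphi_i$. On the algebra $\R[t,dt]\otimes\Omega^*(B)$, define an operator $\int_0^t$ by
\[
\int_0^t t^j\alpha=0,\qquad \int_0^t t^j\,dt\wedge\alpha=\frac{t^{j+1}}{j+1}\,\alpha\qquad(\alpha\in\Omega^*(B)).
\]
It satisfies $d\int_0^t+\int_0^td=\mathrm{id}-(\,\cdot\,)|_{t=0}$. We write $\int_0^1$ for its value at $t=1$. Define an algebra homomorphism $\Phi_i:\A\to\R[t,dt]\otimes\Omega^*(B)$ by
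\begin{align}
\Phi_i(x)&=\varphi_i(x)-d(t\xi_x)=(1-t)\varphi_i(x)+t\,a(x)-dt\wedge\xi_x && (x\in V_0),\label{Phi0}\\
\Phi_i(v)&=\varphi_i(v)+\int_0^t\Phi_i(dv) && (v\in V_e,\ e\ge1).\label{Phi1}
\end{align}
By minimality, this is a definition by induction on the degree. The same induction shows that $\Phi_i$ commutes with $d$ and restricts to $\varphi_i$ at $t=0$. Let $\varphi_i':\A\to\Omega^*(B)$ be its restriction to $t=1$. By \eqref{Phi0}, $\varphi_i'=a$ on $\A_0$.

\begin{lemma}\label{homotopy}
If $z\in\A_0$, then $\big(\int_0^1\Phi_i(z)\big)_\hor\to0$. If $u\in\A_1$, then $\int_0^1\Phi_i(u)\to0$.
\end{lemma}

\begin{proof}
Expand $\Phi_i(z)$ using \eqref{Phi0}. Since $dt\wedge dt=0$, the result is a finite sum of terms
\[
q(t)\,b\wedge\varphi_i(z')\qquad\text{and}\qquad q(t)\,dt\wedge b\wedge\xi_x\wedge\varphi_i(z') .
\]
Here $q\in\R[t]$, $b\in\Lambda$ and $z'\in\A_0$ do not depend on $i$. Thus $\int_0^t\Phi_i(z)$ is a sum of terms $q(t)\,b\wedge\xi_x\wedge\varphi_i(z')$. The first assertion now follows from Lemma~\ref{errors}(i).

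For the second, we may take $u=vz$ with $v\in V_1$ and $z\in\A_0$. Since $dv\in\A_0$, formula \eqref{Phi1} shows that $\Phi_i(v)$ is $\varphi_i(v)$ plus terms $q(t)\,b\wedge\xi_x\wedge\varphi_i(z')$. In particular it does not involve $dt$. So $\int_0^1\Phi_i(v)\Phi_i(z)$ is a fixed linear combination of forms
\[
b\wedge\xi_x\wedge\varphi_i(vz')\qquad\text{and}\qquad b\wedge\xi_x\wedge\xi_y\wedge\varphi_i(z').
\]
These tend to zero by Lemma~\ref{errors}(ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Lemma~\ref{homotopy}, together with \eqref{size} and \eqref{Phi1}, gives
\begin{equation}\label{limits}
\varphi_i'(v)_\hor\to0\quad(v\in V_1),\qquad \varphi_i'(v)\to0\quad(v\in V_2).
\end{equation}
Since $\mu\in\A_1$ is a cocycle, it also gives
\begin{equation}\label{top}
\varphi_i'(\mu)=\varphi_i(\mu)+d\int_0^1\Phi_i(\mu)\ \to\ c\,\vol_G .
\end{equation}
Choose a smooth function $\chi$ with compact support in $B$ and integral one. Define $\beta_i:\A_1\to\Lambda$ by
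\[
\beta_i(u)=\int_B\chi\,\varphi_i'(u)_\ver .
\]
The map $\varphi_i'$ is constant and horizontal on $\A_0$. Hence $\beta_i(uz)=\beta_i(u)\wedge a(z)$ for $z\in\A_0$. The maps $\A_1\to\Lambda$ of degree $-1$ with this property form a finite-dimensional vector space $\mathcal B$, since such a map is determined by its values on generators of degree at most $2k+1$.

For $v\in V_1$ we have $d\varphi_i'(v)=a(dv)$. So \eqref{dh} and \eqref{limits} imply that $\omega\wedge\beta_i(v)\to a(dv)$. For $v\in V_2$ we have $\varphi_i'(dv)=d\varphi_i'(v)\to0$, so $\beta_i(dv)\to0$. Finally, $\theta\wedge\beta_i(\mu)\to c\,\vol_G$ by \eqref{top}. Consider the system of linear equations
\begin{equation}\label{system}
\omega\wedge\beta(v)=a(dv)\ \ (v\in V_1),\qquad
\beta(dv)=0\ \ (v\in V_2),\qquad
\theta\wedge\beta(\mu)=c\,\vol_G
\end{equation}
for $\beta\in\mathcal B$. For degree reasons, only finitely many of these equations are nontrivial. We have shown that the $\beta_i$ solve the system with errors tending to zero. The image of a linear map between finite-dimensional spaces is closed, so \eqref{system} has an exact solution $\beta$.

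Define an algebra homomorphism $\psi:\A\to\C$ by $\psi=a$ on $V_0$, $\psi=\theta\wedge\beta$ on $V_1$, and $\psi=0$ on $V_e$ for $e\ge2$. Then $\psi=\theta\wedge\beta$ on $\A_1$, and $\psi$ vanishes on $\A_e$ for $e\geq2$ because $\theta\wedge\theta=0$. The identity $d\psi=\psi d$ holds on $V_1$ and $V_2$ by \eqref{system}. On the other generators both sides are zero. The map $\psi$ preserves weight, and $\psi(\mu)=c\,\vol_G\neq0$.
\end{proof}

\subsection{Application to wrapping maps}
We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m:\M\to\Omega^*(M)$ be the minimal model, and let $\mu$ represent the fundamental class. If (b) holds, then $\psi(\mu)$ is a nonzero multiple of $\vol_G$. The map given by Proposition~\ref{shadow} is then a wrapping map. This argument applies to every closed simply connected $M$.

Conversely, let $f$ be a wrapping map, which we may take to be smooth with bounded derivative. By Corollary~\ref{lowvanish} and Proposition~\ref{pure}, $M$ is pure. By Lemma~\ref{adm}, $\M$ is admissible and $\mu$ can be chosen of excess one. Theorem~\ref{general}, applied to $\varphi=f^*m$, gives (b).
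\end{proof}

The proof shows that (a) and (b) are equivalent for every pure manifold, and that the homomorphism in (b) can be chosen to preserve weight.

To make (b) explicit for formal $M$, choose a minimal set of generators of the subalgebra of $H^*(M)$ generated by the low classes. Let $A$ be the free graded commutative algebra on this set, and let $I$ be the kernel of $A\to H^*(M)$.

\begin{corollary}\label{explicit}
A formal closed simply connected $(2k+1)$-manifold $M$ is wrapped by $\Heis^{2k+1}$ if and only if there exist
\begin{enumerate}
\item[(i)] an embedding of graded algebras $\iota:H^*(M)\to H^*(\g)$;
\item[(ii)] a homomorphism of graded algebras $a:A\to\Lambda$ sending each generator $x$ to a representative of $\iota(x)$;
\item[(iii)] a map of right $A$-modules $\beta:I\to\Lambda$ of degree $-2$ such that $\omega\wedge\beta(r)=a(r)$ for all $r\in I$.
\end{enumerate}
\end{corollary}

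\begin{proof}
Either condition implies \eqref{low}. So we may choose a weighted model with a weight-preserving quasi-isomorphism $\pi:\M\to H^*(M)$, such that $\M_0=A$ and $d\M_1=I$. The cohomology of $\M$ in excess one is $H^{>k}(M)$. Hence
\[
(d,\pi):\ \M_1/d\M_2\ \longrightarrow\ I\oplus H^{>k}(M)
\]
is an isomorphism of right $A$-modules.

As in the proof of Theorem~\ref{general}, a weight-preserving homomorphism $\psi:\M\to\C$ amounts to an algebra map $a:A\to\Lambda$ and a module map $\tilde\beta:\M_1/d\M_2\to\Lambda$ with $\omega\wedge\tilde\beta=a\circ d$. The restriction of $\tilde\beta$ to $I$ is a map as in (iii). By \eqref{coh}, its restriction to $H^{>k}(M)$ is the same as an extension of $a$ modulo $\omega$ to a ring homomorphism $\iota$. By Poincar\'e duality, $\iota$ is injective exactly when $\psi(\mu)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $k\le 2$. Then $M$ is formal \cite{Mi}, so by Corollary~\ref{explicit} it suffices to complete an embedding $\iota$ to data $a,\beta$. For $k=1$ we have $I=0$. For $k=2$, the algebra $A$ is the symmetric algebra on $H^2(M)$, and $I$ is generated by all quadratic monomials. Choose representatives with $a(x)\wedge\omega=0$. Define $\beta(xy)$ to be the multiple of $\omega$ with $\omega\wedge\beta(xy)=a(x)\wedge a(y)$, and let $\beta$ vanish on longer monomials. This map is $A$-linear because $\omega\wedge a(z)=0$ for every generator $z$.

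Now let $k\ge3$. Consider the DG subalgebra
\[
\C^+=\Lambda^{\rm even}\oplus\theta\Lambda^{\rm even}\subset\C ,
\]
which is defined over $\mathbb Q$. By \eqref{coh}, its cohomology $H^+\subset H^*(\g)$ consists of the classes of even degree at most $k$ and those of odd degree greater than $k$. This is a Poincar\'e duality algebra of odd formal dimension $2k+1$ with no elements of degree one. By Sullivan's realization theorem \cite[Theorem~13.2]{Su}, there are closed simply connected manifolds $M'$ and $M$ with models $\C^+$ and $(H^+,0)$, respectively. For $k=3$, $H^+$ is the cohomology ring of the connected sum of $14$ copies of $S^2\times S^5$, which is formal. The inclusion $\C^+\subset\C$ satisfies (b), so $M'$ is wrapped.

Suppose that $M$ is wrapped. By Theorem~\ref{main} there is a homomorphism $\M\to\C$ which is injective on cohomology, and hence bijective on cohomology in even degrees at most $k$. Every triple Massey product defined in the formal manifold $M$ contains zero. So every triple product of low classes of even degree that is defined in $H^*(\g)$ contains zero. We exhibit one that does not.

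If $k$ is odd, put $\sigma=e_4\cdots e_k$ (so $\sigma=1$ for $k=3$), and let
\[
x=e_1e_2,\qquad y=e_1'e_2'\sigma,\qquad \eta=\tfrac12(\omega_1+\omega_2-\omega_3).
\]
Then $x^2=0$ and $xy=-\omega_1\omega_2\sigma=-d(\theta\eta\sigma)$. So $\langle [x],[x],[y]\rangle$ is represented, up to sign, by $\theta x\eta\sigma=-\frac12\theta e_1e_2\omega_3\sigma$. This is a nonzero vertical form, so its class is nonzero. The indeterminacy $[x]H^k(\g)+H^3(\g)[y]$ vanishes by \eqref{low}.

If $k$ is even, put $\sigma=e_5\cdots e_k$ (so $\sigma=1$ for $k=4$), and let
\[
u_1=\omega_1+\omega_2-\omega_3-\omega_4,\quad
u_2=\omega_1-\omega_2+\omega_3-\omega_4,\quad
u_3=\omega_1-\omega_2-\omega_3+\omega_4 .
\]
Using $\omega_j^2=0$, one finds $u_1u_2\sigma=-\omega u_3\sigma$ and $u_2u_3\sigma=-\omega u_1\sigma$. So $\langle[u_1],[u_2\sigma],[u_3]\rangle$ is represented, up to sign, by $\theta(u_1^2-u_3^2)\sigma$. This form is nonzero, since $\omega_1\omega_2$ has coefficient $4$ in $u_1^2-u_3^2$. The indeterminacy $[u_1]H^{k-1}(\g)+H^{k-1}(\g)[u_3]$ again vanishes by \eqref{low}. In both cases we have a contradiction.
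\end{proof}

The Massey products just used have values in degrees greater than $k$. Those with values in low degrees can be destroyed by wrapping maps, and this is why Theorem~\ref{main} needs a hypothesis. Let $X$ be the $S^3$-bundle over $S^2\times S^2$ obtained by pulling back the Hopf fibration $S^7\to S^4$ along a map of degree one. Manin and Young \cite[Theorem~B and Proposition~2.1]{MY} construct a Lipschitz map $F:\R^7\to X$ whose Jacobian, rescaled by dilations, converges weakly to a nonzero constant.

\begin{proposition}\label{sharp}
For $k\ge7$, the manifold $M=X\times S^{2k-6}$ satisfies condition \textup{(a)} of Theorem~\ref{main} but not condition \textup{(b)}.
\end{proposition}

\begin{proof}
Let $p:G\to\R^7$ be the homomorphism with differential $(e_1,\dots,e_7)$. The form $\gamma=\theta\, e_1'\cdots e_7'\,\omega_8\cdots\omega_k$ is closed, has degree $2k-6$, and has square zero. So it defines a homomorphism from the minimal model of $S^{2k-6}$ to $\C$. Proposition~\ref{shadow} gives a Lipschitz map $h:G\to S^{2k-6}$ such that $h^*\vol-\gamma$ has a bounded primitive. Up to a form with a bounded primitive, the pullback of $\vol_M$ by $(F\circ p,h)$ is $p^*F^*\vol_X\wedge\gamma$. This form has nonzero mean, which proves (a).

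The space $H^2(X)$ has a basis $x,y$ with $x^2=xy=y^2=0$, and $\langle x,x,y\rangle\cdot y$ is a nonzero class in $H^7(X)$. Let $\psi:\M\to\C$ be any homomorphism. Represent $\psi(x)$ and $\psi(y)$ by horizontal forms, and choose vertical primitives for their products. The resulting representative of the Massey product is a closed vertical form of degree $5\le k$, so it is zero. Thus $\psi\langle x,x,y\rangle$ lies in $\psi(x)H^3(\g)+\psi(y)H^3(\g)$, and its product with $\psi(y)$ vanishes. So $\psi$ kills $H^7(X)$, and with it the fundamental class of $M$.
\end{proof}

\end{document}
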